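\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage{setspace}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{\bf Proposition}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{corollary}{\bf Corollary}
\newenvironment{proof}[1]{\noindent\textbf{Proof of #1} }{\ \rule{0.5em}{0.5em}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\TV}{\mathrm{TV}}

\begin{document}
\title{Robust Tournaments via Interim Prizes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short, self-contained proof of Drugov and Ryvkin's characterization of max-min tournament prizes under an entropy bound on noise. The proof covers uniqueness of equilibrium, uniqueness and shape of the robust schedule, the saddle point, and convergence to harmonic prizes and exponential noise. It is organized around one polynomial, the expected prize of an agent who knows her own noise quantile. The principal maximizes the entropy of this interim prize, and the worst-case noise is a rescaled copy of it. As a result, convergence of prizes follows from convergence of noise by the weak law of large numbers. Two further arguments, an exchange of two agents' efforts and concavity of the guarantee, replace the contraction and perturbation analyses of the original proof.
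\bigskip

\noindent\textbf{Keywords}: robust tournament design, interim prize, entropy

\noindent\textbf{JEL codes}: C72, D82, D86, M52
\end{abstract}

\onehalfspacing

\section{Introduction}

A principal who pays agents by rank must decide how to divide her budget, and the best division depends on how luck enters performance. \cite{DR}, henceforth DR, solve this problem for a \cite{LR} tournament in which the principal has only an upper bound on the entropy of noise and plans for the worst case. Their main theorem says that the robust schedule is unique, pays everyone but the last agent, and pays the winner strictly more than the runner-up. As the tournament grows, the schedule becomes harmonic and the worst-case noise becomes exponential.

In this paper, we give a simpler proof of that theorem, under the same assumptions and with the same conclusions. We prove DR's Propositions 2 and 3 together with their Lemmas 2--4, which connect those propositions to equilibrium play. No result of DR is taken as given.\footnote{Numbering refers to the version of DR available in December 2026. That paper also studies a separate model with a continuum of agents (its Propositions 1 and 4) and computes prizes for small tournaments. We neither use nor reprove those results.}

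We work with the \emph{interim prize} $W(z)$, the expected prize of an agent whose shock lies at quantile $z$. The least favorable noise has a quantile function proportional to $W$. This observation shortens the longest part of the proof, the asymptotics. To obtain the limit of prizes, DR prove uniform convergence of cumulative budget shares, using Hoeffding's inequality and separate estimates for the interior and the two ends. They then pass to weak convergence of measures on ranks and integrate a discontinuous function over a moving interval. None of these steps is needed. The limit of noise already is the limit of $W$, and one two-sided inequality recovers each prize from $W$.

Three other steps become shorter. First, DR obtain uniqueness of equilibrium from a concavity estimate, two further estimates, and a contraction mapping. We use a single estimate, which yields concavity when one agent deviates and symmetry when two agents exchange efforts. Second, the conclusions about the top and bottom prizes both follow from one comparison with linearly decreasing prizes. Third, to show that no other schedule is robust, DR distinguish ties from strict losses and differentiate along a family of perturbed noise distributions. We observe instead that the guaranteed marginal benefit is concave in prizes, so that a strict local maximizer is the only global one.

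\paragraph{Related literature} The model and the theorem are due to DR, whose proof is the only earlier one we know. We keep several of their ideas: Jensen's inequality for Nature's problem, strict concavity of the principal's problem, dilation of noise to achieve regularity, and the use of harmonic prizes as a benchmark to obtain $L^1$ convergence. Our equilibrium estimate combines two devices, centering and integration by parts, that they use separately. For a known distribution of noise, optimal prizes are characterized by \cite{DR20}. \cite{RW} study max-min prizes in all-pay contests, where the uncertainty concerns costs.

The interim prize is a standard object in contest theory. Distributions that make it linear in performance describe equilibrium play in all-pay auctions \citep{BK}, and it has a similar role in risk-taking contests \citep{NZ}. The first-order inequality (\ref{numeraire}) below, which DR write as Kuhn--Tucker conditions, is the familiar characterization of log-optimal portfolios \citetext{\citealp{BC}; \citealp[Theorem 16.2.2]{CT}}. We include its standard proof; see, e.g., \cite{LRR}. Relating a polynomial to its coefficients by the law of large numbers goes back to \cite{Bernstein}. DR apply a monotone version of this idea to cumulative budget shares, and we apply it to the prizes themselves.

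\bigskip

Section \ref{sec:finite} presents the model and the results, and Section \ref{sec:conclusions} concludes. Complete proofs are in the appendix.

\section{Robust prize design in finite tournaments}
\label{sec:finite}

\subsection{The model and preliminaries}

\paragraph{The environment} Each of $n\ge2$ risk neutral agents selects an effort $x_i\ge0$, pays $c(x_i)$, and produces $x_i+\varepsilon_i$. The cost function is $C^2$, with $c(0)=c'(0)=0$ and $c''\ge c_0>0$. The shocks are i.i.d.\ with cdf $F$, quantile function $Q$, and a density $f$ that is continuous on its support and zero elsewhere. The agents know $F$. The $r$-th highest output earns $v_r$, where the schedule $\bv$ belongs to
\[
\mathcal V=\Big\{\bv\in\mathbb R^n:\ v_1\ge\dots\ge v_n=0,\ \sum_{r=1}^n v_r=1\Big\}.
\]
Throughout, $Z$ is uniform on $(0,1)$.

\paragraph{Interim prize representation} When efforts are equal, an agent whose shock is at quantile $z$ expects the prize
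\begin{equation}
\label{W}
W_{\bv}(z)=\sum_{r=1}^n v_rb_r(z),\qquad b_r(z)=\binom{n-1}{r-1}z^{n-r}(1-z)^{r-1}.
\end{equation}
We have $W_{\bv}(0)=0$, $W_{\bv}(1)=v_1$, and $\int_0^1W_{\bv}=1/n$, the last because all ranks are equally likely ex ante. Differentiation gives
\begin{equation}
\label{Wprime}
W_{\bv}'(z)=(n-1)\sum_{r=1}^{n-1}(v_r-v_{r+1})\binom{n-2}{r-1}z^{n-1-r}(1-z)^{r-1},
\end{equation}
so $0<W_{\bv}'\le n-1$ on $(0,1)$. The map $\bv\mapsto W_{\bv}'$ is linear. It is one-to-one on $\mathcal V$, since $W_{\bv}(0)=0$ and the $b_r$ are linearly independent.

\paragraph{Regularity and equilibrium} Let $\TV(f)$ be the total variation of $f$ on $\mathbb R$. As in DR, noise is \emph{regular} if it belongs to
\[
\mathcal R_n=\{F:\ (n-1)\|f\|_\infty\TV(f)<c_0\}.
\]
Incentives are summarized by the marginal benefit of effort at a symmetric profile,
\begin{equation}
\label{m}
m(\bv,F)=\E\big[W_{\bv}'(F(\varepsilon))f(\varepsilon)\big]=\int_0^1W_{\bv}'(z)f(Q(z))\dd z.
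\end{equation}

\begin{lemma}[DR, Lemma 2]
\label{lem:eq}
Let $\bv\in\mathcal V$ and $F\in\mathcal R_n$. The game has exactly one equilibrium, pure or mixed. In it, every agent chooses $x^*[\bv,F]=(c')^{-1}(m(\bv,F))$.
\end{lemma}

For intuition, suppose one agent works harder than another. If they exchange efforts, they also exchange marginal benefits. Regularity makes marginal benefits respond too little to this exchange to account for the gap in marginal costs.\footnote{The proof needs only $\frac n2\|f\|_\infty\TV(f)<c_0$, which is weaker than regularity when $n\ge3$.}

\subsection{Robust tournament design}

Write $H[F]=-\E[\log f(\varepsilon)]=-\int_0^1\log f(Q(z))\dd z$ for the entropy of noise. A schedule is \emph{robust} if it solves
\begin{equation}
\label{maxmin}
\max_{\bv\in\mathcal V}\ \inf_{F\in\mathcal F_n(\bar H)}m(\bv,F),\qquad \mathcal F_n(\bar H)=\{F\in\mathcal R_n:\ H[F]\le\bar H\}.
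\end{equation}
By Lemma \ref{lem:eq}, this is the same as maximizing the lowest equilibrium effort.

\paragraph{Nature's relaxed problem} We first let Nature disregard regularity. Define
\begin{equation}
\label{K}
K(\bv)=\int_0^1\log W_{\bv}'(z)\dd z,\qquad \mu(\bv)=e^{K(\bv)-\bar H}.
\end{equation}
Here $K(\bv)$ is the entropy of the random variable $W_{\bv}(Z)$. It is finite because $W_{\bv}'$ is a polynomial that is positive on $(0,1)$. Let $F_{\bv}$ be the distribution of $W_{\bv}(Z)/\mu(\bv)$. Its support is the bounded interval $[0,v_1/\mu(\bv)]$, and its quantile function and density satisfy
\begin{equation}
\label{copy}
Q_{\bv}(z)=\frac{W_{\bv}(z)}{\mu(\bv)},\qquad f_{\bv}(Q_{\bv}(z))=\frac{\mu(\bv)}{W_{\bv}'(z)}.
\end{equation}

\begin{lemma}[DR, Lemma 3]
\label{lem:nature}
For each $\bv\in\mathcal V$, the minimum of $m(\bv,F)$ subject to $H[F]\le\bar H$ equals $\mu(\bv)$ and is attained at $F_{\bv}$. Every minimizer has $f(Q(z))=\mu(\bv)/W_{\bv}'(z)$ almost everywhere.
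\end{lemma}

Among distributions with a locally absolutely continuous quantile function, the convention adopted by DR, the minimizer is therefore unique up to a shift.

\paragraph{Interpretation via KL divergence} DR describe a schedule by its budget shares $p_r=r(v_r-v_{r+1})$, $r=1,\dots,n-1$, which range over the unit simplex. By (\ref{Wprime}), their density of performance cutoffs is
\begin{equation}
\label{g}
g_{\bv}(z)=n(1-z)W_{\bv}'(z)=n\sum_{r=1}^{n-1}p_r\binom{n-1}{r}z^{n-1-r}(1-z)^r.
\end{equation}
Integration by parts gives $\int_0^1g_{\bv}=n\int_0^1W_{\bv}=1$. Their objective is
\begin{equation}
\label{J}
J(\bv)=\int_0^1\log g_{\bv}=K(\bv)+\log n-1,\qquad\text{so that}\qquad n\mu(\bv)=e^{1-\bar H+J(\bv)}.
\end{equation}
Thus, maximizing the entropy of the interim prize is the same as minimizing $-J(\bv)$, the Kullback--Leibler (KL) divergence from the uniform density to $g_{\bv}$. In this notation, Lemma \ref{lem:nature} says that the worst-case quantile hazard $f(Q(z))/(1-z)$ equals $n\mu(\bv)/g_{\bv}(z)$, which is how DR state it.

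\subsection{Robust prizes: general characterization}

By Lemma \ref{lem:nature}, a principal who faces the relaxed adversary maximizes $K$, regardless of $\bar H$.

\begin{proposition}[DR, Proposition 2]
\label{prop:main}
The function $K$ has a unique maximizer $\bv^*$ on $\mathcal V$, and
\begin{equation}
\label{numeraire}
\int_0^1\frac{W_{\bv}'(z)}{W_{\bv^*}'(z)}\dd z\le1\qquad\text{for all }\bv\in\mathcal V.
\end{equation}
Moreover, $W_{\bv^*}'>0$ on the closed interval $[0,1]$. In particular, $v_1^*>v_2^*$, and $v_r^*>0$ for every $r<n$.
\end{proposition}

Inequality (\ref{numeraire}) says that no schedule beats $\bv^*$ when noise is $F_{\bv^*}$. If $W_{\bv^*}'$ vanished somewhere, this noise would be so concentrated there that linearly decreasing prizes would generate an infinite marginal benefit.

\paragraph{Equilibrium implementation} We now restore the regularity constraint. Raising $\bar H$ stretches $F_{\bv^*}$ without changing its shape, and enough stretching makes it regular.

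\begin{lemma}[DR, Lemma 4]
\label{lem:impl}
For each $n\ge2$ there is a finite $\bar H_n$ such that the following hold whenever $\bar H>\bar H_n$:

\noindent (i) $\bv^*$ is the only solution of (\ref{maxmin});

\noindent (ii) $F^*=F_{\bv^*}$ lies in $\mathcal F_n(\bar H)$;

\noindent (iii) $x^*[\bv^*,F^*]=(c')^{-1}\big(\frac1ne^{1-\bar H+J(\bv^*)}\big)$, and
\[
x^*[\bv,F^*]\le x^*[\bv^*,F^*]\le x^*[\bv^*,F]\qquad\text{for all }\bv\in\mathcal V,\ F\in\mathcal F_n(\bar H).
\]
\end{lemma}

Part (i) requires an argument because $F_{\bv}$ may be irregular for other schedules, whose guarantee could then exceed $\mu(\bv)$. This cannot happen near $\bv^*$, however, and concavity makes a local comparison sufficient.

\subsection{Large finite tournaments and convergence}

Let $\bv^{*,n}$ be the maximizer of $K$ with $n$ agents. The \emph{harmonic} schedule $\bar\bv^n$ has $p_r=1/(n-1)$ for all $r<n$, that is,
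\[
\bar v_r^n=\frac1{n-1}\sum_{k=r}^{n-1}\frac1k.
\]

\begin{proposition}[DR, Proposition 3]
\label{prop:limit}
Fix $\bar H$ and let $n\to\infty$.

\noindent (i) If $r_n/(n-1)\to\alpha\in(0,1)$, then
\[
(n-1)v_{r_n}^{*,n}\longrightarrow-\log\alpha\qquad\text{and}\qquad(n-1)\big(v_{r_n}^{*,n}-\bar v_{r_n}^n\big)\longrightarrow0.
\]

\noindent (ii) $F_{\bv^{*,n}}$ converges weakly to the exponential distribution with rate $e^{1-\bar H}$.
\end{proposition}

Both parts come from the limit $nW_{\bv^{*,n}}(z)\to-\log(1-z)$. By (\ref{copy}), the left side is a multiple of the quantile function of noise. By (\ref{W}), it is also an average of the scaled prizes, with weights concentrated near rank $n(1-z)$. As in DR, part (ii) concerns the relaxed adversary, since the threshold $\bar H_n$ depends on $n$. The prizes in part (i) do not depend on $\bar H$.

\begin{corollary}
\label{cor:gini}
The Gini coefficient of $\bv^{*,n}$ converges to $1/2$.
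\end{corollary}

\section{Conclusions}
\label{sec:conclusions}

Under an entropy bound, the principal makes the interim prize as entropic as the budget and the number of ranks permit, and Nature responds with noise of the same shape. The scaled interim prize $nW_{\bv}(Z)$ is nonnegative with mean one, and the exponential distribution has the largest entropy among such variables. This explains why prizes and noise share an exponential limit, and why one limit can be read off from the other. The proof of Proposition \ref{prop:limit} uses optimality only to show that $J(\bv^{*,n})\to0$. Its conclusions therefore hold for every sequence of schedules whose KL divergence vanishes.

\appendix

\section*{Appendix A. Proofs}

\setcounter{equation}{0}\renewcommand\theequation{A\arabic{equation}}

\begin{proof}{Lemma \ref{lem:eq}}
Fix an agent $i$. Let $\Psi(q)$ be her expected prize if she beats each opponent $j$ independently with probability $q_j$. The function $\Psi$ is a polynomial. Each of its partial derivatives is an average of the differentials $v_r-v_{r+1}$, and hence lies in $[0,1]$. At effort profile $\bx$, her expected prize given $\varepsilon_i=t$ is
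\[
S_{\bx}(t)=\Psi\big((F(t+x_i-x_j))_{j\ne i}\big).
\]
This function of $t$ is bounded and Lipschitz, and a change in $x_i$ translates it. By dominated convergence and integration by parts, her marginal benefit of effort is
\[
m_i(\bx)=\int S_{\bx}'(t)f(t)\dd t=-\int S_{\bx}(t)\dd f(t).
\]
There are no boundary terms, because an integrable function of bounded variation vanishes at $\pm\infty$. For the same reason, the signed measure $\mathrm{d}f$ has total mass zero.

Now move from $\bx$ to $\bx+\delta$. Since $F$ is nondecreasing and $\|f\|_\infty$-Lipschitz, the mean value theorem for $\Psi$ gives
\[
S_{\bx+\delta}(t)-S_{\bx}(t)=\sum_{j\ne i}a_j(t)(\delta_i-\delta_j),\qquad 0\le a_j(t)\le\|f\|_\infty.
\]
Subtracting $\frac12\|f\|_\infty$ from every $a_j(t)$ does not change the integral of this sum against $\mathrm{d}f$. Therefore,
\begin{equation}
\label{key}
|m_i(\bx+\delta)-m_i(\bx)|\le\kappa\sum_{j\ne i}|\delta_i-\delta_j|,\qquad\kappa=\tfrac12\|f\|_\infty\TV(f).
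\end{equation}
Regularity implies $n\kappa\le2(n-1)\kappa<c_0$.

If only $x_i$ changes, (\ref{key}) shows that $m_i$ is Lipschitz in $x_i$ with constant $(n-1)\kappa<c_0$. Thus, $i$'s payoff is strictly concave in $x_i$ against any pure strategies and, by averaging, against any mixed ones. She has at most one best response, so every equilibrium is pure.

Suppose an equilibrium $\bx$ has $d=x_i-x_j>0$. Then $c'(x_i)=m_i(\bx)$ and $c'(x_j)\ge m_j(\bx)$. Exchanging the two efforts turns $m_i(\bx)$ into $m_j(\bx)$, and for this exchange the sum in (\ref{key}) equals $2d+(n-2)d=nd$. Hence
\[
c_0d\le c'(x_i)-c'(x_j)\le m_i(\bx)-m_j(\bx)\le n\kappa d<c_0d,
\]
a contradiction. So every equilibrium is symmetric.

At any symmetric profile, $S_{\bx}=W_{\bv}\circ F$, and hence $m_i(\bx)=m(\bv,F)\in(0,\infty)$. By concavity and $c'(0)=0$, a common effort $x$ is an equilibrium if and only if $c'(x)=m(\bv,F)$. This equation has exactly one solution because $c''\ge c_0$.
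\end{proof}

\bigskip

\begin{proof}{Lemma \ref{lem:nature}}
By (\ref{copy}), $H[F_{\bv}]=K(\bv)-\log\mu(\bv)=\bar H$ and $m(\bv,F_{\bv})=\mu(\bv)$. If $H[F]\le\bar H$ and $m(\bv,F)<\infty$, Jensen's inequality applied to (\ref{m}) gives
\[
\log m(\bv,F)\ge\int_0^1\log\big[W_{\bv}'(z)f(Q(z))\big]\dd z=K(\bv)-H[F]\ge\log\mu(\bv).
\]
Equality throughout forces $W_{\bv}'(z)f(Q(z))$ to be constant almost everywhere, and the constant must be $\mu(\bv)$.
\end{proof}

\bigskip

\begin{proof}{Proposition \ref{prop:main}}
Since $W_{\bv}'\le n-1$, Fatou's lemma shows that $K$ is upper semicontinuous, so it has a maximizer $\bv^*$ on the compact set $\mathcal V$. Distinct schedules give distinct polynomials $W_{\bv}'$, which differ almost everywhere. Hence $K$ is strictly concave and the maximizer is unique.

Fix $\bv\in\mathcal V$ and put $y=W_{\bv}'/W_{\bv^*}'-1$. For $t\in(0,1]$,
\[
0\ge\frac{K((1-t)\bv^*+t\bv)-K(\bv^*)}{t}=\int_0^1\frac{\log(1+ty(z))}{t}\dd z.
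\]
The integrand is integrable at $t=1$ and increases to $y(z)$ as $t\downarrow0$. Monotone convergence gives $\int_0^1y\le0$, which is (\ref{numeraire}).

Apply (\ref{numeraire}) to the linear schedule $v_r=\frac{2(n-r)}{n(n-1)}$, for which (\ref{Wprime}) gives $W_{\bv}'\equiv2/n$. It follows that $1/W_{\bv^*}'$ is integrable, so the polynomial $W_{\bv^*}'$ has no zero in $[0,1]$. By (\ref{Wprime}), its values at $0$ and $1$ are $(n-1)v_{n-1}^*$ and $(n-1)(v_1^*-v_2^*)$. Both are therefore positive.
\end{proof}

\bigskip

\begin{proof}{Lemma \ref{lem:impl}}
By Proposition \ref{prop:main}, $W_{\bv}'>0$ on $[0,1]$ for all $\bv$ in a neighborhood of $\bv^*$ in $\mathcal V$. For such $\bv$, (\ref{copy}) gives $\|f_{\bv}\|_\infty\TV(f_{\bv})=e^{-2\bar H}C(\bv)$, where
\[
C(\bv)=\frac{e^{2K(\bv)}}{\min_{[0,1]}W_{\bv}'}\left[\frac1{W_{\bv}'(0)}+\frac1{W_{\bv}'(1)}+\int_0^1\left|\Big(\frac1{W_{\bv}'}\Big)'\right|\right]
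\]
is finite, continuous in $\bv$, and independent of $\bar H$. Set $\bar H_n=\frac12\log[(n-1)C(\bv^*)/c_0]$ and let $\bar H>\bar H_n$. Then $F_{\bv}\in\mathcal F_n(\bar H)$ for $\bv=\bv^*$ and for all $\bv$ sufficiently close to it. This proves (ii).

By (\ref{m}), (\ref{copy}), (\ref{numeraire}), and Lemma \ref{lem:nature}, all $\bv\in\mathcal V$ and $F\in\mathcal F_n(\bar H)$ satisfy
\[
m(\bv,F^*)=\mu(\bv^*)\int_0^1\frac{W_{\bv}'}{W_{\bv^*}'}\le\mu(\bv^*)=m(\bv^*,F^*)\le m(\bv^*,F).
\]
Together with Lemma \ref{lem:eq} and (\ref{J}), this proves (iii).

Finally, the objective of (\ref{maxmin}), $\underline m(\bv)=\inf_{F\in\mathcal F_n(\bar H)}m(\bv,F)$, is concave as an infimum of linear functions. Near $\bv^*$ it equals $\mu(\bv)$, because $F_{\bv}$ is feasible there. For $\bv\ne\bv^*$, take $\bu=(1-t)\bv^*+t\bv$ with $t>0$ small. Then
\[
(1-t)\,\underline m(\bv^*)+t\,\underline m(\bv)\le\underline m(\bu)=\mu(\bu)<\mu(\bv^*)=\underline m(\bv^*).
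\]
Thus $\underline m(\bv)<\underline m(\bv^*)$, which proves (i).
\end{proof}

\bigskip

\begin{proof}{Proposition \ref{prop:limit}}
Write $W_n$, $g_n$, and $\mu_n$ for the objects associated with $\bv^{*,n}$.

\medskip
\noindent{\bf Part (ii)}: By (\ref{g}) and the binomial theorem, $g_{\bar\bv^n}(z)=\frac n{n-1}(1-z^{n-1})\ge1-z^{n-1}$. We use in turn $\int_0^1g_n=1$, the inequality $\log s\le s-1$, and optimality of $\bv^{*,n}$:
\[
0\le\int_0^1(\sqrt{g_n}-1)^2=2\int_0^1(1-\sqrt{g_n})\le-J(\bv^{*,n})\le-\int_0^1\log(1-z^{n-1})\dd z.
\]
The right side tends to zero by dominated convergence, with dominating function $-\log(1-z)$. Hence $J(\bv^{*,n})\to0$, and (\ref{J}) gives $n\mu_n\to e^{1-\bar H}$. Also, by the Cauchy--Schwarz inequality, $\|g_n-1\|_1\le2\|\sqrt{g_n}-1\|_2\to0$. For each $z\in(0,1)$, therefore,
\begin{equation}
\label{Wlimit}
nW_n(z)=\int_0^z\frac{g_n(s)}{1-s}\dd s\longrightarrow-\log(1-z).
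\end{equation}
So $W_n(Z)/\mu_n$, whose distribution is $F_{\bv^{*,n}}$, converges almost surely to $-e^{\bar H-1}\log(1-Z)$. This limit is exponential with rate $e^{1-\bar H}$.

\medskip
\noindent{\bf Part (i)}: Take any $\bv\in\mathcal V$, any rank $r$, and any $z\in(0,1)$. Let $B_k$ count the successes in $k$ independent trials with success probability $1-z$, and let $\theta=\mathbb P[B_n<r]$. We claim that
\begin{equation}
\label{sandwich}
\theta\,nv_r\ \le\ nW_{\bv}(z)\ \le\ nv_r+\frac{\theta}{1-z}.
\end{equation}
For the lower bound, keep the first $r$ terms of (\ref{W}) to get $W_{\bv}(z)\ge v_r\mathbb P[B_{n-1}<r]\ge v_r\theta$. For the upper bound, the terms with index $j\ge r$ contribute at most $nv_r$ in total. For $j<r$, monotonicity and the budget give $v_j\le1/j$, and hence
\[
nv_jb_j(z)\le\binom njz^{n-j}(1-z)^{j-1}=\frac{\mathbb P[B_n=j]}{1-z}.
\]
Summing over $j<r$ proves (\ref{sandwich}).

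Now take $\bv=\bv^{*,n}$ and $r=r_n$. By the weak law of large numbers, $\theta\to1$ if $1-z<\alpha$, and $\theta\to0$ if $1-z>\alpha$. Thus (\ref{Wlimit}) and (\ref{sandwich}) give
\begin{align*}
\limsup_{n\to\infty}nv_{r_n}^{*,n}&\le-\log(1-z)\quad\text{if }1-z<\alpha,\\
\liminf_{n\to\infty}nv_{r_n}^{*,n}&\ge-\log(1-z)\quad\text{if }1-z>\alpha.
\end{align*}
Letting $1-z\to\alpha$ from each side shows that $nv_{r_n}^{*,n}\to-\log\alpha$, and the same holds with the factor $n-1$. Since $(n-1)\bar v_{r_n}^n=\sum_{k=r_n}^{n-1}1/k$ also tends to $-\log\alpha$, part (i) follows.
\end{proof}

\bigskip

\begin{proof}{Corollary \ref{cor:gini}}
The functions $\varphi_n(\alpha)=nv^{*,n}_{\lceil n\alpha\rceil}$ are probability densities on $(0,1)$. By Proposition \ref{prop:limit}, they converge pointwise to the density $-\log\alpha$, and hence in $L^1$ by Scheff\'e's lemma. The Gini coefficient, $\frac12\int_0^1\!\int_0^1|\varphi_n(\alpha)-\varphi_n(\beta)|\dd\alpha\dd\beta$, therefore converges to $\frac12\int_0^1\!\int_0^1|\log\alpha-\log\beta|\dd\alpha\dd\beta=\frac12$.
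\end{proof}

\end{document}
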